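\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\jet}{\operatorname{jet}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\vf}{\varphi}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Coherent perfect closures without regular models]{Noetherian rings with coherent perfect closure \\ and no regular model}
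\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each prime $p$, a two-dimensional Noetherian local factorial domain of characteristic $p$ is constructed whose perfect closure is coherent but is not the perfect closure of any regular Noetherian ring. This answers a question of Shimomoto. A second example shows that the same can happen for a Noetherian domain all of whose localizations at prime ideals share their perfect closures with regular local rings. Neither example is excellent.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring of prime characteristic $p$. Its \emph{perfect closure} $R_{\perf}$ is the colimit of the iterates of the Frobenius endomorphism. When $R$ is regular these maps are flat, by a theorem of Kunz~\cite{Ku}, and hence $R_{\perf}$ is a coherent ring. Shimomoto~\cite{Sh} calls a Noetherian ring \emph{$F$-coherent} if its perfect closure is coherent, and applies this notion to tight closure theory. A \emph{regular model} of $R$ is a regular Noetherian ring $S$ with $S_{\perf}\cong R_{\perf}$. Every ring with a regular model is thus $F$-coherent, and \cite[Question 5]{Sh} asks about the converse:

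\medskip

\emph{Does every $F$-coherent ring have a regular model?}

\medskip

The question is taken up again by Asgharzadeh and Shimomoto~\cite[Question 5.4]{AS}. The answer is positive in dimension at most one, by the Krull--Akizuki theorem, because the normalization of a reduced $F$-coherent ring is purely inseparable over it; see \cite[Section 3]{Sh}. Recently Asgharzadeh~\cite[Section 4]{As} observed that certain valuation rings of rank two are perfect and coherent without being perfect closures of regular Noetherian rings. They are not perfect closures of any Noetherian ring, and, as he points out, this leaves open Shimomoto's question for Noetherian local rings.

We show that the answer is negative, already for local rings of dimension two.

\begin{theorem}
\label{th:main}
Let $k$ be an algebraic extension of $\mathbb F_p$. There exists a Noetherian local unique factorization domain $R$ with the following properties:
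\begin{enumerate}[\quad\rm(1)]
\item The completion of $R$ is $k[[x,y,z]]/(z^2)$.
\item The ring $R$ is $F$-coherent.
\item Every Noetherian ring $S$ with $S_{\perf}\cong R_{\perf}$ is local, and its completion is not reduced.
\end{enumerate}
In particular, $R$ has no regular model.
\end{theorem}

The completion of $R$ has the regular model $k[[x,y]]$. Thus the existence of a regular model, unlike $F$-coherence, fails to descend along faithfully flat maps. It cannot be tested at the local rings either, even when the singularities are very mild.

\begin{theorem}
\label{th:global}
Let $k$ be an algebraic closure of $\mathbb F_p$. There exists a two-dimensional $F$-coherent normal domain with fraction field $k(x,y)$ that has no regular model, although each of its local rings is essentially of finite type over $k$, is regular or a rational double point of type $A$, and has a regular model.
\end{theorem}

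Neither ring is excellent, and we do not address the restriction of Shimomoto's question to excellent rings.

Both theorems are proved in Section~\ref{sec:models}. The first ring is built in Section~\ref{sec:generic} by Heitmann's method~\cite{He} for producing factorial rings with a given completion. The nilpotent element of the completion endows it with an additional derivation, a device that goes back to Ferrand and Raynaud~\cite{FR}. What we add is that this derivation and the two partial derivatives can be placed in general position. A regular model would then force the fraction field $K$ to contain three fixed independent elements that generate an extension of $K^q$ of degree at most $q^2$ for every power $q$ of $p$, which is impossible. The second ring is of the kind used by Nagata~\cite[Appendix]{Na} and Hochster~\cite{Ho} to assemble infinitely many local rings into one Noetherian ring.

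\section{Generic subrings}
\label{sec:generic}

Throughout this section $k$ is an algebraic extension of $\mathbb F_p$, so it is countable and perfect. The letter $q$ always denotes a power of $p$, possibly $1$, and $A^q$ is the subring of $q$th powers in a ring $A$. Set
\[
B:=k[[x,y]]\qquad\text{and}\qquad T:=B[z]/(z^2)\,,
\]
with maximal ideals $\fm_B$ and $\fm_T$, and let $L$ be the fraction field of $B$. The ring $T$ is free over the normal domain $B$, so inside $T_{(z)}=L[z]/(z^2)$ it is the intersection of its localizations at the primes of height one. We write $t\in T$ as $t=\bar t+D(t)z$ with $\bar t$ and $D(t)$ in $B$, and set
\[
\jet(t):=\big(\bar t,\ \partial_x\bar t,\ \partial_y\bar t,\ D(t)\big)\in B^4\,.
\]

\begin{lemma}
\label{le:baire}
Let $L_0\subseteq L$ be a countable subfield, $C\subseteq T$ a countable subring, and $\mathcal P$ a countable set of height one primes of $T$. The elements $t$ with the following two properties are dense in $T$, for the $\fm_T$-adic topology:
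\begin{enumerate}[\quad\rm(1)]
\item The entries of $\jet(t)$ are algebraically independent over $L_0$.
\item For each $\fq\in\mathcal P$, the image of $t$ in $T/\fq$ is transcendental over that of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Countably many polynomial relations have to be avoided, and each defines a closed subset of the complete metric space $T$. By Baire's theorem, it suffices to check that none of them holds on a whole coset $t_0+\fm_T^n$.

For the relations in (2) this is clear, since the coset has infinite image in the domain $T/\fq$. For those in (1), consider the elements
\[
t=t_0+\alpha^p+\beta^px+\gamma^py+\eta z\qquad\text{with }\alpha,\beta,\gamma,\eta\in\fm_B^n\,.
\]
One has $\jet(t)=\jet(t_0)+(\alpha^p+\beta^px+\gamma^py,\ \beta^p,\ \gamma^p,\ \eta)$. Up to an affine change of coordinates in $L^4$, these points form a product of four infinite sets, so no nonzero polynomial vanishes on all of them.
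\end{proof}

We say that a countable $k$-subalgebra $A$ of $T$ is \emph{admissible} if
\begin{enumerate}[\quad\rm(a)]
\item $A$ is a unique factorization domain and $A\cap zT=0$;
\item $A\cap\fm_T$ is the only maximal ideal of $A$;
\item for each height one prime $\fq$ of $T$, the ideal $\fq\cap A$ is principal.
\end{enumerate}
It need not be Noetherian. By (a), its fraction field is a subring of $T_{(z)}$. By (b) and (c), two elements of $A$ have no common prime factor if and only if no height one prime of $T$ contains both; we then call them \emph{coprime}.

This notion and the next construction are adapted from \cite{He}. We include the proof because we have to keep track of fraction fields and jets.

\begin{lemma}
\label{le:step}
Let $A$ be admissible, with fraction field $E$, and let $L_0\subseteq L$ be a countable subfield. Let $a,b,c\in A$ and $t_1,t_2\in T$ be such that $b\ne0$, the elements $a,b$ are coprime, and $c=at_1+bt_2$. For all $t$ in a dense subset of $T$, the elements
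\[
u:=t_1+bt\qquad\text{and}\qquad v:=t_2-at
\]
have the following properties:
\begin{enumerate}[\quad\rm(1)]
\item The entries of $\jet(u)$ are algebraically independent over $L_0$.
\item There is an admissible ring $A'\supseteq A[u,v]$ with fraction field $E(u)$, in which each prime element of $A$ remains prime.
\end{enumerate}
In particular, $c=au+bv$ is in $(a,b)A'$.
\end{lemma}

\begin{proof}
Set $C:=A[t_1,t_2]$ and enlarge $L_0$ so that it contains the entries of the jets of all elements of $C$. Let $\mathcal P$ be the set of height one primes of $T$ that contain a nonzero element of $A$; it is countable. Take any $t$ as in Lemma~\ref{le:baire}.

The tuple $\jet(u)$ is obtained from $\jet(t)$ by an affine transformation over $L_0$ whose linear part is triangular, with $\bar b\ne0$ on the diagonal. This gives (1). It also shows that $E[u]$ is a polynomial ring and that $E(u)$ is a subring of $T_{(z)}$.

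Let $\pi$ be a prime element of $A$. Set $u_\pi:=u$ if $\pi\nmid b$, and $u_\pi:=v$ otherwise. In the second case $\pi\nmid a$, so the relation $c=au+bv$ shows that in both cases $E[u_\pi]=E[u]$, and that $u$ and $v$ belong to
\[
V_\pi:=A[u_\pi]_{\pi A[u_\pi]}\,.
\]
This is a discrete valuation ring of $E(u)$, with uniformizer $\pi$; let $\nu_\pi$ be its valuation. If $\fq$ is a height one prime of $T$ containing $\pi$, then $\fq\cap A=\pi A$, and the image of $u_\pi$ in $T/\fq$ is transcendental over $A/\pi A$ by the choice of $t$. Therefore
\begin{equation}
\label{eq:valuation}
V_\pi\subseteq T_\fq\qquad\text{and}\qquad \fq T_\fq\cap V_\pi=\pi V_\pi\,.
\end{equation}

Consider the ring $A'':=E[u]\cap\bigcap_\pi V_\pi$, which contains $A[u,v]$. For $0\ne f\in E[u]$ one has $\nu_\pi(f)=0$ for all but finitely many $\pi$, up to associates. Hence $f$ is a multiple, by an element of $E$, of a polynomial that is \emph{primitive}, in the sense that every $\nu_\pi$ vanishes on it. Divisibility in $A''$ is tested in $E[u]$ and by the $\nu_\pi$. So, as in Gauss's lemma, $A''$ is factorial, and its prime elements are the $\pi$ and the primitive irreducible polynomials.

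Let $\fq$ be a height one prime of $T$. If it contains some $\pi$, then \eqref{eq:valuation} gives $A''\subseteq T_\fq$ and $\fq T_\fq\cap A''=\pi A''$. Otherwise $E[u]\subseteq T_\fq$, and $\fq T_\fq\cap A''$ is zero or is generated by a primitive irreducible polynomial. It follows that $A''\subseteq T$, and that its localization $A'$ at $A''\cap\fm_T$ satisfies (2).
\end{proof}

\begin{proposition}
\label{pr:ring}
There exists an admissible Noetherian ring $R$ with completion $T$ and fraction field $k(x,y,u_1,u_2,\dots)$, where $x,y,u_1,u_2,\dots$ are in $R$ and the entries of all the tuples $\jet(u_i)$, taken together, are algebraically independent over $k(x,y)$.
\end{proposition}

\begin{proof}
The ring $A_0:=k[x,y]_{(x,y)}$ is admissible. We pass from $A_{i-1}$ to $A_i$ using Lemma~\ref{le:step}, with $L_0$ generated over $k(x,y)$ by the entries of $\jet(u_1),\dots,\jet(u_{i-1})$, and write $u_i$ for the element $u$ obtained at this step.

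At the first step take $b=1$ and $a=c=t_1=t_2=0$, and choose $u_1=t$ in $z+\fm_T^2$. Each $A_i$ contains only countably many triples $(a,b,c)$ with $a,b$ nonzero and coprime and $c\in(a,b)T$. By diagonal enumeration, we can arrange that every such triple is treated at some later step. Set $R:=\bigcup_iA_i$. Prime elements stay prime along the chain, so $R$ is admissible. Its fraction field is as stated, and
\begin{equation}
\label{eq:closed}
(a,b)T\cap R=(a,b)R\qquad\text{for all nonzero coprime }a,b\in R\,.
\end{equation}

In particular $R/(x,y)R$ embeds in $k[z]/(z^2)$, with $u_1$ mapping to $z$, so the maximal ideal of $R$ is $(x,y,u_1)$. A prime ideal of $R$ that is not principal contains two coprime prime elements $a,b$. Then $(a,b)T$ is $\fm_T$-primary, and \eqref{eq:closed} implies that the prime ideal is maximal. All primes of $R$ are thus finitely generated, and $R$ is Noetherian by Cohen's theorem.

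Finally, the maps $R/(x^n,y^n)R\to T/(x^n,y^n)T$ are injective by \eqref{eq:closed}. They are surjective because $x,y,u_1$ generate the target as a $k$-algebra. Hence $\widehat R=T$.
\end{proof}

For the rest of this section we fix such a ring $R$. The map $r\mapsto\bar r$ is injective on $R$, and we use it to view $R$ as a subring of $B$, and its fraction field $K$ as a subfield of $L$. The map $D$ then becomes a derivation $R\to B$. We thus have three derivations
\[
\partial_1:=\partial_x\,,\quad \partial_2:=\partial_y\,,\quad \partial_3:=D\ \colon\ K\lra L\,,
\]
and each of them sends $R$ into $B$.

\begin{lemma}
\label{le:denominator}
One has $K\cap B=R$. For each nonzero $\beta\in B$ there exists a nonzero $b\in R$ such that $K\cap\beta^{-1}B\subseteq b^{-1}R$.
\end{lemma}

\begin{proof}
Write an element of $K\cap\beta^{-1}B$ as $a/a'$, with $a,a'\in R$ coprime. These elements have no common factor in $B$ either, so $a'$ divides $\beta$ in $B$. For $\beta=1$ this makes $a'$ a unit, which proves the first assertion. Consequently, elements of $R$ that are associates in $B$ are associates in $R$. For general $\beta$ there are thus only finitely many possibilities for $a'$, up to units of $R$; take $b$ to be their product.
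\end{proof}

Given a field $E$ of characteristic $p$, we write $\Omega_E$ for its module of K\"ahler differentials over $\mathbb F_p$. Recall that $df$ is in the span of $dt_1,\dots,dt_n$ if and only if $f$ is in $E^p(t_1,\dots,t_n)$; see \cite[Theorem 26.5]{Ma}. The next result expresses the general position of the derivations $\partial_j$.

\begin{lemma}
\label{le:position}
For $r\in\{2,3\}$ consider the $L$-linear map
\[
\vf_{q,r}\colon\Omega_{K^q}\otimes_{K^q}L\lra L^{r}\qquad\text{where}\qquad d(f^q)\mapsto\big((\partial_jf)^q\big)_{1\le j\le r}\,,
\]
the target being the direct sum of $r$ copies of $L$. If $N$ is a $K$-subspace of $\Omega_{K^q}\otimes_{K^q}K$ of dimension at most $r$, then $\vf_{q,r}$ is injective on $N\otimes_KL$.
\end{lemma}

\begin{proof}
Enlarging $N$, we may assume that $\dim_KN=r$. Write the matrix of $\vf_{q,r}$ in the basis $d(x^q),d(y^q),d(u_1^q),d(u_2^q),\dots$. Its first two columns are the first two standard basis vectors, and by Proposition~\ref{pr:ring} the entries of the other columns are algebraically independent over $K$. The $r\times r$ minors are nonzero polynomials in those entries, and no two of them have a monomial in common; so they are linearly independent over $K$. By the Cauchy--Binet formula, the determinant of $\vf_{q,r}$ on a basis of $N$ is the linear combination of these minors whose coefficients are the Pl\"ucker coordinates of $N$. It is therefore nonzero.
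\end{proof}

The extension $K\subseteq L$ is not separable. The case $r=2$ of the preceding lemma shows that this cannot be seen using only two elements of $K$.

\begin{lemma}
\label{le:disjoint}
The following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item One has $K\cap L^p=K^p$, and $R_{\perf}\cap B=R$ inside $B_{\perf}$.
\item For $t\in K\setminus K^p$ and $t'\in K$, the fields $K^q(t,t')$ and $L^q$ are linearly disjoint over $K^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f\in K\cap L^p$, then $\vf_{1,2}(df)=0$, so $df=0$ by Lemma~\ref{le:position}, and $f\in K^p$. It follows that $K_{\perf}\cap L=K$. Now use Lemma~\ref{le:denominator}.

(2) We first verify, by induction on $q$, that
\begin{equation}
\label{eq:intersection}
K\cap L^q(t)=K^q(t)\,.
\end{equation}
This is trivial for $q=1$. If $c\in K\cap L^p(t)$, then $\vf_{1,2}(dc)$ is a multiple of $\vf_{1,2}(dt)$. Lemma~\ref{le:position} gives $dc\in K\,dt$, and so $c\in K^p(t)$. This is the case $q=p$.

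Assume \eqref{eq:intersection} holds for $q$, and let $f\in K\cap L^{pq}(t)$. Then $f=\sum_{i<q}c_i^qt^i$ with $c_i\in K$. There is also such an expression with $c_i\in L^p(t)$, since $f\in L^{pq}(t)$. By (1) the element $t$ is not in $L^p$, so $1,t,\dots,t^{q-1}$ are linearly independent over $L^q$ and the two expressions coincide. Thus $c_i\in K\cap L^p(t)=K^p(t)$, and $f\in K^{pq}(t)$. This proves \eqref{eq:intersection}.

The degree of $t$ is $q$ both over $K^q$ and over $L^q$. By \eqref{eq:intersection}, the least $p$-power of $t'$ that lies in $K^q(t)$ is also the least one that lies in $L^q(t)$. Hence $[K^q(t,t'):K^q]=[L^q(t,t'):L^q]$, as required.
\end{proof}

\section{Regular models}
\label{sec:models}

We now prove the theorems stated in the introduction. Two standard facts on coherence are needed: a filtered colimit of Noetherian rings along flat maps is coherent, and coherence descends along faithfully flat maps; see \cite[Theorem 2.3.3 and Corollary 2.4.5]{Gl}.

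We also use the following observations. Let $R$ be an algebra over a field $k$ that is algebraic over $\mathbb F_p$, and let $S$ be a reduced ring with $S_{\perf}\cong R_{\perf}$. We view $S$ as a subring of $R_{\perf}$, and this identifies $\Spec S$ with $\Spec R$. Since Frobenius is an automorphism of $R_{\perf}$, one can replace $S$ by $S^q$ or $S^{1/q}$. Moreover $k\subseteq S$, because each $\lambda\in k$ is a power of $\lambda^q$, and the latter is in $S$ for large $q$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $R$ be the ring in Proposition~\ref{pr:ring}, and keep the notation of Section~\ref{sec:generic}. Property (1) holds by construction.

The local map $R_{\perf}\to T_{\perf}=B_{\perf}$ is a filtered colimit of copies of the flat map $R\to T$, so it is faithfully flat. The ring $B_{\perf}$ is coherent, as $B$ is regular. This gives (2).

\medskip

For (3), let $S$ be a Noetherian ring with $S_{\perf}\cong R_{\perf}$. It is local of dimension two; let $\fn$ be its maximal ideal. Assume, by way of contradiction, that $\widehat S$ is reduced. Then $S$ is a subring of $R_{\perf}$ that contains $k$ and has residue field $k$. Let $s_1,\dots,s_m$ be nonzero generators of $\fn$. Replacing $S$ by a suitable $S^q$ or $S^{1/q}$, we may assume that all $s_i$ are in $R$ and that $t:=s_1$ is not in $R^p$. As $R$ is normal, $t\notin K^p$.

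\medskip

\emph{Step 1. One has $S\subseteq R$.}

Let $f\in S$, and choose $q$ with $f\in B^{1/q}$. For each $j$ there are inclusions
\[
f\in k[s_1,\dots,s_m]+\fn^j\subseteq B+\fm_B^jB_{\perf}\,.
\]
Since $B_{\perf}$ is faithfully flat over $B^{1/q}$, it follows that $f\in B+\fm_B^jB^{1/q}$. Krull's intersection theorem, applied to the finite $B$-module $B^{1/q}/B$, yields $f\in B$. Thus $f\in R$, by Lemma~\ref{le:disjoint}(1).

\medskip

\emph{Step 2. Let $W$ be an $L$-vector space and $\delta\colon S\to W$ a derivation whose image lies in a finitely generated $B$-submodule $W_0$. Then $\delta(S)$ spans an $L$-subspace of dimension at most two.}

The ideal $\fn B$ is $\fm_B$-primary, so $B$ is a finite $\widehat S$-module. The kernel $\fp$ of $\widehat S\to B$ is therefore a minimal prime. Since $\widehat S$ is reduced, $E:=\widehat S_\fp$ is a field, and $L$ is a finite extension of it. Hence $[E:E^p]=[L:L^p]=p^2$, that is to say, $\dim_E\Omega_E=2$. As $\delta(\fn^{j+1})\subseteq\fm_B^jW_0$ for each $j$, the derivation $\delta$ extends by continuity to $\widehat S$, and then by localization to a derivation $E\to W$. The assertion follows.

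\medskip

\emph{Step 3. For each $q$ there exists $t'\in S$ with $S\subseteq K^q(t,t')$.}

For $q=1$ this is Step 1. Assume that it holds for some $q$, and set
\[
K':=K^q(t,t')=K^q(S)\,.
\]
Consider the canonical map
\[
\iota\colon\Omega_{K^q}\otimes_{K^q}K'\lra\Omega_{K'}\,.
\]
Its cokernel is spanned by $dt$ and $dt'$. Since $K'$ is finite over $K^q$, Cartier's equality \cite[Theorem 26.10]{Ma} gives
\begin{equation}
\label{eq:cartier}
\dim_{K'}\Ker\iota=\dim_{K'}\Coker\iota\le2\,.
\end{equation}
Set $\vf:=\vf_{q,3}$ and $\iota_L:=\iota\otimes_{K'}L$, and let $\delta$ be the derivation
\[
\delta\colon K'\xrightarrow{\ d\ }\Omega_{K'}\otimes_{K'}L\lra W:=\frac{\Omega_{K'}\otimes_{K'}L}{\iota_L(\Ker\vf)}\,.
\]

We claim that $\delta(S)$ lies in a finitely generated $B$-module. By Lemma~\ref{le:position} the map $\vf$ is surjective, so $\iota_L$ induces a linear map $\psi\colon L\oplus L\oplus L\to W$ with
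\[
\delta(r^q)=\psi\big((\partial_1r)^q,(\partial_2r)^q,(\partial_3r)^q\big)\qquad\text{for }r\in K\,.
\]
Choose a basis $e_1,\dots,e_n$ of $K'$ over $K^q$ consisting of monomials in $t$ and $t'$. Let $W_1$ be the $B$-module generated by $\psi(B\oplus B\oplus B)$ and the $\delta(e_i)$. It is finitely generated, and it contains $\delta(R^q)$ and $\delta(\sum_iR^qe_i)$.

By Lemma~\ref{le:disjoint}(2) the $e_i$ are linearly independent over $L^q$. The $B^q$-module $B\cap\bigoplus_iL^qe_i$ is finitely generated, so it is contained in $\bigoplus_i(\beta^{-1}B)^qe_i$ for some nonzero $\beta\in B$. Every $f\in S$ lies in $B\cap K'$, and so has the form $\sum_ic_i^qe_i$ with $c_i\in K\cap\beta^{-1}B$. Lemma~\ref{le:denominator} thus provides a nonzero $b\in R$ with $b^qS\subseteq\sum_iR^qe_i$. For $f\in S$ one gets
\[
b^q\delta(f)=\delta(b^qf)-f\delta(b^q)\in W_1\,.
\]
Hence $\delta(S)\subseteq b^{-q}W_1$, as claimed.

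Let $M$ be the $K'$-subspace of $\Omega_{K'}$ spanned by $dS$. By the claim and Step 2, the image of $M\otimes_{K'}L$ in $W$ has dimension at most two. We deduce that $\dim_{K'}M\le2$. Indeed, otherwise $M$ has a three-dimensional subspace $N$ containing $dt$ and $dt'$. In view of \eqref{eq:cartier} and the exact sequence
\[
0\lra\Ker\iota\lra\iota^{-1}(N)\lra N\lra\Coker\iota\lra0\,,
\]
the space $\iota^{-1}(N)$ also has dimension three. By Lemma~\ref{le:position}, the subspace
\[
\iota_L^{-1}(N\otimes_{K'}L)=\iota^{-1}(N)\otimes_{K'}L
\]
meets $\Ker\vf$ trivially. Thus $N\otimes_{K'}L$ embeds in $W$, a contradiction.

Since $t\notin K^p$, the element $dt$ of $M$ is nonzero. So $M$ is spanned by $dt$ and $dt''$ for some $t''\in S$, and therefore
\[
S\subseteq(K')^p(t,t'')=K^{pq}(S^p,t,t'')\,.
\]
Iterating this inclusion gives $S\subseteq K^{pq}(S^{pq},t,t'')=K^{pq}(t,t'')$. This completes the induction.

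\medskip

To finish, choose $q_0$ such that $x^{q_0}$, $y^{q_0}$, and $u_1^{q_0}$ are in $S$. The field $K$ is purely transcendental over $k$, on $x,y,u_1,u_2,\dots$. For each $q\ge q_0$, Step 3 thus yields
\[
(q/q_0)^3=[K^q(x^{q_0},y^{q_0},u_1^{q_0}):K^q]\le[K^q(t,t'):K^q]\le q^2\,.
\]
This fails when $q>q_0^3$. Hence $\widehat S$ is not reduced, which proves (3). The completion of a regular local ring is reduced, so $R$ has no regular model.
\end{proof}

The obstruction in the second example is of a different nature: the local models require purely inseparable extensions of unbounded exponent.

\begin{proof}[Proof of Theorem \ref{th:global}]
Set $K:=k(x,y)$, and let $k_1\subset k$ be the union of the fields with $p^{2^j}$ elements, for $j\ge0$. List the nonzero polynomials in $k[x,y]$ as $h_1,h_2,\dots$. Since $k_1$ is infinite, one can choose points $P_n=(\alpha_n,\beta_n)$ with coordinates in $k_1$, for $n\ge1$, such that the $\alpha_n$ are distinct and $h_1\cdots h_n$ does not vanish at $P_n$. Each nonzero element of $K$ is then defined and nonzero at all but finitely many $P_n$. Set
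\[
x_n:=x-\alpha_n\,,\qquad y_n:=y-\beta_n\,,\qquad w_n:=y_n^{p^n}/x_n\,,
\]
and let $R_n$ be the localization at the origin of
\[
k[x_n,y_n,w_n]\cong k[X,Y,W]/(XW-Y^{p^n})\,.
\]
This is a rational double point of type $A_{p^n-1}$. It is normal, and its divisor class group is cyclic of order $p^n$, generated by the prime $\fp_n:=(x_n,y_n)$. It is purely inseparable over $k[x_n,w_n]_{(x_n,w_n)}$, which is thus a regular model.

The ring $R_n$ dominates the local ring of the plane at $P_n$, and the latter contains $w_m$ for $m\ne n$. So $A:=k[x,y,w_1,w_2,\dots]$ has a maximal ideal $\fm_n$ with $A_{\fm_n}=R_n$. Let $R$ be the localization of $A$ at the complement of $\bigcup_n\fm_n$.

\medskip

We claim that the $\fm_nR$ are the only maximal ideals of $R$. Let $I$ be an ideal of $A$ contained in no $\fm_n$. Pick a nonzero $f\in I$ and, by prime avoidance, a nonzero $g\in I$ outside the finitely many $\fm_n$ that contain $f$. Both are defined over a finite subfield $k_0$ of $k$. For each $n$ there is at most one $\lambda\in k$ with $f+\lambda g\in\fm_n$, and for all but finitely many $n$ this is $-f(P_n)/g(P_n)$, an element of $k_0k_1$. As $k\setminus k_0k_1$ is infinite, some $f+\lambda g$ is in no $\fm_n$. Thus $IR=R$, which proves the claim.

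The localizations of $R$ at its maximal ideals are therefore the $R_n$, and each nonzero element lies in only finitely many maximal ideals. It follows that $R$ is Noetherian; see \cite[Appendix, (E1.1)]{Na}. It is a normal domain of dimension two, and its local rings are as stated.

Let $f_1,\dots,f_r$ be nonzero elements of $R_{\perf}$. Their module of relations is generated by the Koszul relations locally at each maximal ideal that does not contain $f_1$. At each of the finitely many other maximal ideals it is finitely generated, because $(R_n)_{\perf}$ is coherent. So this module is finitely generated, and $R$ is $F$-coherent.

\medskip

Suppose that $S\subseteq R_{\perf}$ is a regular model, with fraction field $F$. The completion of $S$ at a maximal ideal has the form $k[[s_1,s_2]]$ with $s_1,s_2\in S$; replacing $S$ by some $S^q$, we may assume that $s_1,s_2\in K$. The fraction field of $k[[s_1,s_2]]$ is separable over $k(s_1,s_2)$, since $s_1,s_2$ is a $p$-basis of both. As $F$ has transcendence degree two over $k$, it is separable algebraic over $k(s_1,s_2)$. Being contained in $K_{\perf}$, it is thus contained in $K$. The extension $F\subseteq K$ is finite and purely inseparable, so $K^q\subseteq F$ for some $q$. Since $R$ and $S$ are normal, this gives
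\[
R^q\subseteq S\subseteq R\,.
\]

Let $S_n$ be the localization of $S$ at the maximal ideal below $\fm_nR$. It is factorial, so $\fp_n\cap S_n=gS_n$ for some $g$. The only height one prime of $R_n$ containing $g$ is $\fp_n$, so the divisor of $g$ is $j\fp_n$ for some $j\ge1$. Now $y_n$ is a uniformizer at $\fp_n$ and $y_n^q\in gS_n$, whence $j\le q$. On the other hand, $p^n$ divides $j$, because $j\fp_n$ is principal. This is impossible when $p^n>q$.
\end{proof}

The proof of Theorem~\ref{th:main} depends on the derivation $D$, and hence on the nilpotents in the completion. It therefore does not decide the following question.

\begin{question}
Let $R$ be an excellent local ring of prime characteristic whose completion has a regular model. Must $R$ have one?
\end{question}

\end{document}
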